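\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sA{{\mathcal A}}
\def\sL{{\mathcal L}}
\def\ce{{\mathcal E}}
\def\cf{{\mathcal F}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A short proof of the two-sided Dirichlet heat kernel estimates
for symmetric Markov processes dominated by stable-like processes in
$C^{1,\eta}$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of K.-Y.~Kim and P.~Kim on Dirichlet heat
kernels of symmetric jump processes of order $\alpha\in(0,2)$, with polynomial,
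tempered or finite-range jumps, in $C^{1,\eta}$ open sets with
$\eta\in(\alpha/2,1]$. All five parts of the theorem are proved under the
original hypotheses. The boundary enters through one estimate for the mean of a
truncated exit time. The lower bounds, on and off the diagonal and up to the
boundary, come from one inequality, obtained by letting the process jump into a
small ball and out again. No Harnack inequality and no lower bound for the free
heat kernel are used.
\end{abstract}

\section{Introduction}

The transition density of a jump process killed outside an open set is the
fundamental solution of a nonlocal heat equation with zero exterior values. It
is called the Dirichlet heat kernel. It determines the Green function and the
survival probability, and the main difficulty in estimating it is to find its
rate of decay at the boundary.

Let $d\ge1$, $\alpha\in(0,2)$ and $\beta\in[0,\infty]$. We write $B(x,r)$ for
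an open ball in $\R^d$, $a\wedge b$ for the minimum of $a$ and $b$, and $a_+$
for the positive part of $a$. The relation $f\asymp g$ says that $f/g$ lies
between two positive constants.

Sharp estimates in $C^{1,1}$ open sets were found by Chen, Kim and Song for
stable processes \cite{CKS} and for relativistic stable processes \cite{CKS2}.
Bogdan, Grzywny and Ryznar treated stable processes in non-smooth sets
\cite{BGR1} and unimodal L\'evy processes \cite{BGR2}. K.-Y.~Kim and P.~Kim
\cite{KK} allowed variable coefficients, rapidly decaying or finite-range jumps,
and $C^{1,\eta}$ boundaries. Their method was extended to more general scale
functions, in $C^{1,1}$ sets, in \cite{GKK}. Other routes to estimates of this
type go through factorization theorems \cite{CKSV} or through parabolic boundary
regularity theory \cite{SW}. The purpose of this paper is to prove the main
theorem of \cite{KK} by a short direct argument.

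We keep the setting of \cite{KK}. Let $\psi_1$ be nondecreasing and equal to $1$
on $(0,1]$, and suppose that
\begin{equation}\label{e:psi}
L_1e^{\gamma_1r^\beta}\le\psi_1(r)\le L_2e^{\gamma_2r^\beta},\qquad r>1,
\end{equation}
with positive constants $L_1,L_2,\gamma_1,\gamma_2$. For $\beta=\infty$ this
means that $\psi_1=\infty$ on $(1,\infty)$. Let $\kappa$ be a symmetric
measurable function such that, for some $\rho>\alpha/2$,
\begin{equation}\label{e:kappa}
L_3^{-1}\le\kappa\le L_3,\qquad
|\kappa(x,y)-\kappa(x,x)|\le L_4|x-y|^\rho\quad\text{when }|x-y|<1.
\end{equation}
Put $j(r):=r^{-d-\alpha}/\psi_1(r)$ and $J(x,y):=\kappa(x,y)j(|x-y|)$. The form
\[
\ce(f,f):=\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy,
\]
on the closure $\cf$ of $\{f\in C_c(\R^d):\ce(f,f)<\infty\}$, is a regular
Dirichlet form. Its Hunt process $Y$ can start from every point, is
conservative, and has a continuous symmetric transition density $p(t,x,y)$; see
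\cite{CK2,CKK3}. The L\'evy system formula \cite[Appendix A]{CK2} states that
\begin{equation}\label{e:levy}
\E_x\sum_{s\le S}F(s,Y_{s-},Y_s)=\E_x\int_0^S\!\!\int_{\R^d}F(s,Y_s,v)J(Y_s,v)\,dv\,ds
\end{equation}
for all $x$, all stopping times $S$, and all measurable $F\ge0$ with
$F(s,v,v)=0$.

For $0<t\le T$ and $r\ge0$, set
\begin{equation}\label{e:h}
h_{a,\gamma,T}(t,r):=
\begin{cases}
t^{-d/\alpha}\wedge tr^{-d-\alpha}e^{-\gamma r^\beta},&\beta\in[0,1],\\
t^{-d/\alpha}\wedge tr^{-d-\alpha},&\beta\in(1,\infty],\ r<1,\\
t\exp\big\{-a\big(r(\log\frac{Tr}t)^{(\beta-1)/\beta}\wedge r^\beta\big)\big\},
 &\beta\in(1,\infty),\ r\ge1,\\
(t/(Tr))^{ar},&\beta=\infty,\ r\ge1.
\end{cases}
\end{equation}
The only heat kernel estimate that we quote is the following upper bound in the
whole space.

\begin{thm}\label{t:free}
For every $T>0$ there are $C_1,c>0$ such that, for $0<t\le T$ and $x,y\in\R^d$,
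\[
p(t,x,y)\le c\,h_{C_1,\gamma_1,T}(t,|x-y|)\quad\text{and}\quad
p(t,x,y)\le c\,t|x-y|^{-d-\alpha}.
\]
\end{thm}

The first inequality comes from \cite{CK2,CKK,CKK3,KaSz}. It is also quoted as
an input in \cite[Theorem 1.1]{KK} and \cite[Theorem 1.2]{GKK}, and the main
theorem is formulated in terms of its constant $C_1$. The second is the
stable-like bound of \cite{CK1}, carried over to $Y$ by the comparison in
\cite[Lemma 3.6]{BBCK}.

For an open set $D$, let $\tau_D$ be the exit time of $Y$ from $D$. The killed
process $Y^D$ has the transition density
\[
p_D(t,x,y):=p(t,x,y)-\E_x[p(t-\tau_D,Y_{\tau_D},y);\tau_D<t],
\]
which is symmetric and satisfies the Chapman--Kolmogorov equation. Let
$\delta_D(x):={\rm dist}(x,D^c)$ and
\[
\Psi(t,x):=1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}.
\]

We call $D$ a $C^{1,\eta}$ open set with characteristics $(R,\Lambda)$ if every
$z\in\partial D$ is the origin of an orthonormal coordinate system
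$y=(\wt y,y_d)$ in which
\[
D\cap B(z,R)=\{y\in B(z,R):y_d>\phi_z(\wt y)\}.
\]
Here $\phi_z:\R^{d-1}\to\R$ vanishes at $0$ together with its gradient,
$|\nabla\phi_z|\le\Lambda$, and
$|\nabla\phi_z(\wt y)-\nabla\phi_z(\wt v)|\le\Lambda|\wt y-\wt v|^\eta$. For
$d=1$ we take $\phi_z=0$, so that $D$ is a union of intervals whose lengths and
mutual distances are at least $R$.

\begin{thm}[{\cite[Theorem 1.2]{KK}}]\label{t:main}
Let $T>0$, let $\eta\in(\alpha/2,1]$, and let $D$ be a $C^{1,\eta}$ open set
with characteristics $(R,\Lambda)$. Let $x,y\in D$ and $\ell:=|x-y|$. In
{\rm(1)--(4)}, let $0<t\le T$.
\begin{description}
\item[\rm(1)] With $a_*:=C_1\wedge\gamma_1$ for $\beta<\infty$ and $a_*:=C_1$
for $\beta=\infty$,
\[
p_D(t,x,y)\le c_1\Psi(t,x)\Psi(t,y)\,h_{a_*,\gamma_1,T}(t,\ell/6).
\]
\item[\rm(2)] One has
\[
p_D(t,x,y)\ge c_2\Psi(t,x)\Psi(t,y)
\begin{cases}
t^{-d/\alpha}\wedge t\ell^{-d-\alpha}e^{-\gamma_2\ell^\beta},&\beta\in[0,1],\\
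t^{-d/\alpha}\wedge t\ell^{-d-\alpha},&\beta\in(1,\infty),\ \ell<1,\\
t^{-d/\alpha}\wedge t\ell^{-d-\alpha},&\beta=\infty,\ \ell\le4/5.
\end{cases}
\]
\item[\rm(3)] Assume that any two points of one component of $D$ can be joined
in $D$ by a curve whose length is at most $\lambda_1$ times their distance. If
$x$ and $y$ lie in the same component, then
\[
p_D(t,x,y)\ge c_3\Psi(t,x)\Psi(t,y)
\begin{cases}
h_{c_4,\gamma_2,T}(t,\ell),&\beta\in(1,\infty),\ \ell\ge1,\\
h_{c_4,\gamma_2,T}(t,5\ell/4),&\beta=\infty,\ \ell\ge4/5.
\end{cases}
\]
\item[\rm(4)] If $\beta\in(1,\infty)$ and $\ell\ge1$, then, whether or not $x$
and $y$ lie in different components,
\[
p_D(t,x,y)\ge c_5\Psi(t,x)\Psi(t,y)\,t\ell^{-d-\alpha}e^{-\gamma_2(5\ell/4)^\beta}.
\]
\item[\rm(5)] If $D$ is bounded and connected, and $-\lambda^D<0$ is the largest
eigenvalue of the generator of $Y^D$, then for $t\ge T$,
\[
c_6e^{-t\lambda^D}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}\le p_D(t,x,y)\le
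c_7e^{-t\lambda^D}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}.
\]
\end{description}
The positive constants $c_i$ depend only on $d,\alpha,\beta,\psi_1,\eta,R,
\Lambda,T$ and the constants in \eqref{e:psi} and \eqref{e:kappa}. In addition,
$c_3,c_4$ depend on $\lambda_1$, and $c_6,c_7$ depend on ${\rm diam}(D)$.
\end{thm}

The main simplification is in the lower bound. In \cite{KK} one first proves
interior estimates, starting from the parabolic Harnack inequality. One then
bounds survival probabilities from below, moves both points into the interior,
and treats the various ranges of $|x-y|$ in turn. Here the process jumps from
near $x$ into a ball of radius comparable to $t^{1/\alpha}$, and from that ball
to near $y$. Both jumps spread out the position, so only an \emph{average} of
$p_D$ over the ball is needed, and Jensen's inequality for the spectral measure
provides it. Each end contributes only a \emph{mean} exit time. The resulting
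Proposition~\ref{p:two} holds for all $x,y$ and $\beta$. It contains (2) and
(4), and iterating it gives (3) and the lower bound in (5). There are two
further savings. A single barrier gives both bounds on the mean exit time, and
the second boundary factor in (1) comes from splitting the Chapman--Kolmogorov
integral into two parts.

Several ingredients are taken from earlier work. The use of Dynkin's formula
with cutoff functions and a truncated power of a distance follows
\cite[Section 2]{KK}, and our derivation of that formula starts as in
\cite[Lemma 2.2]{GKK}. The comparison with a tangent half-space in
Lemma~\ref{l:u} is a version of an argument of Ros-Oton and Serra
\cite[Propositions 2.3 and 2.6]{RS}. Decomposing $p_D$ at an exit time, and
bounding it below by the contribution of one jump, are techniques of
\cite{CKS,BGR1,BGR2}. The choice of the number of steps in a chain is that of
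\cite{CKK,CKK3}, and the passage to large times is the intrinsic
ultracontractivity argument of \cite{DS}.

Section~\ref{s:exit} contains the exit time estimate and the decomposition of
$p_D$. Section~\ref{s:pre} proves the two-jump inequality and its iterated form.
Part (1) of Theorem~\ref{t:main} is proved in Section~\ref{s:up}, and parts
(2)--(5) in Section~\ref{s:low}.

From now on $T$ and $D$ are fixed, and we decrease $R$ so that $R\le1/5$. The
letters $c,c',c_1,c_2,\dots$ denote positive constants with the dependence
allowed in Theorem~\ref{t:main}. Unnumbered constants may change at each
occurrence, and numbered ones from proof to proof.

\section{Estimates for exit distributions}\label{s:exit}

Define
\[
\sA_\eps f(x):=\int_{|v-x|>\eps}(f(v)-f(x))J(x,v)\,dv,\qquad
\sL_\eps f(x):=\int_{|v-x|>\eps}\frac{f(v)-f(x)}{|v-x|^{d+\alpha}}\,dv,
\]
and let $\sA f$ and $\sL f$ be the pointwise limits as $\eps\downarrow0$. Let
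$[f]$ be the H\"older seminorm of $f$ of order $\alpha/2$ on $\R^d$. By
\eqref{e:kappa},
\[
\big|J(x,v)-\kappa(x,x)|v-x|^{-d-\alpha}\big|\le c\,(|v-x|^\rho\wedge1)|v-x|^{-d-\alpha}.
\]
The right side is integrable against $|v-x|^{\alpha/2}dv$, because
$\rho>\alpha/2$. So if $[f]<\infty$, then
\begin{equation}\label{e:freeze}
|\sA_\eps f(x)-\kappa(x,x)\sL_\eps f(x)|\le c[f],
\end{equation}
and the difference on the left converges as $\eps\downarrow0$.

Let $f\in C_c^{1,\eta}(\R^d)$. Since $1+\eta>\alpha$, subtracting the linear
Taylor term shows that $\sL_\eps f$ converges and is uniformly bounded. By
\eqref{e:freeze} the same is true of $\sA_\eps f$. It follows that, for any
bounded measurable $f$, $\sA f$ exists at every point near which $f$ is
$C^{1,\eta}$.

Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$,
and put $\chi_{x,r}(v):=\chi((v-x)/r)$. Scaling and \eqref{e:freeze} give
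\begin{equation}\label{e:chi}
\|\sA\chi_{x,r}\|_\infty\le c(r^{-\alpha}+r^{-\alpha/2})\le cr^{-\alpha},\qquad 0<r\le1.
\end{equation}

\begin{lemma}\label{l:dynkin}
Let $U$ be a bounded open set. Suppose that $f\in C_c(\R^d)$ is locally
$C^{1,\eta}$ in $U$ and that $\sA f$ is bounded on $U$. Then, for $x\in U$,
$t>0$ and $\sigma:=\tau_U\wedge t$,
\begin{equation}\label{e:dynkin}
\E_xf(Y_\sigma)=f(x)+\E_x\int_0^\sigma\sA f(Y_s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f\in C_c^{1,\eta}(\R^d)$. The functions $\sA_\eps f$ are
dominated by a multiple of $(1+|x|)^{-d-\alpha}$, so they converge in $L^2$. By
the symmetry of $J$,
\begin{equation}\label{e:parts}
\ce(f,\varphi)=-\langle\sA f,\varphi\rangle,\qquad\varphi\in\cf.
\end{equation}
Thus $f$ is in the domain of the $L^2$ generator of the semigroup $P_t$ of $Y$,
and $P_tf-f=\int_0^tP_s\sA f\,ds$ almost everywhere. Apply $P_\eps$, which has a
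density, and let $\eps\downarrow0$. This gives the same identity at every point.
By the Markov property, $f(Y_t)-\int_0^t\sA f(Y_s)ds$ is a $\P_x$-martingale,
and \eqref{e:dynkin} follows by optional stopping.

For general $f$, let $V\ni x$ be open with $\overline V\subset U$. Using a
cutoff, approximate $f$ uniformly by functions $f_n\in C_c^{1,\eta}(\R^d)$ that
equal $f$ on a fixed neighborhood of $\overline V$. Then $\sA f_n\to\sA f$
uniformly on $V$, so \eqref{e:dynkin} holds with $\tau_V\wedge t$ in place of
$\sigma$. Now let $V$ increase to $U$ along a sequence. By quasi-left
continuity, $\tau_V\wedge t\uparrow\sigma$ and
$Y_{\tau_V\wedge t}\to Y_\sigma$ almost surely. Bounded convergence finishes the
proof.
\end{proof}

Suppose that $x\in D$ and $\delta_D(x)<R/2$. Choose a nearest point
$z\in\partial D$ and define, on all of $\R^d$ and in the coordinates at $z$,
\[
g(y):=y_d-\phi_z(\wt y),\qquad u:=g_+^{\alpha/2}.
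\]
Inside $B(x,R/2)$ the set $D$ coincides with $\{g>0\}$. The function $g$ is
$(1+\Lambda)$-Lipschitz, vanishes at $z$, is positive on $B(x,\delta_D(x))$, and
has slope $1$ in the direction $e_d$. Therefore
\begin{equation}\label{e:g}
\delta_D(x)\le g(x)\le(1+\Lambda)\delta_D(x).
\end{equation}
Moreover, with $\theta:=1/(4+4\Lambda)$ and for every $\varrho>0$,
\begin{equation}\label{e:cone}
g\ge\varrho/4\quad\text{on}\quad B(x+\tfrac\varrho2e_d,\theta\varrho)
\subset B(x,\varrho)\setminus B(x,\varrho/4).
\end{equation}
This yields the following property, which is obvious when $\delta_D(x)\ge R/2$:
\begin{equation}\label{e:fat}
D\cap B(x,\varrho)\text{ contains a ball of radius }\theta\varrho,
\qquad x\in D,\ 0<\varrho\le R/2.
\end{equation}

\begin{lemma}\label{l:u}
On $\{g>0\}$, $\sA u$ exists and $|\sA u|\le c$.
\end{lemma}

\begin{proof}
Since $[u]\le c$, by \eqref{e:freeze} it is enough to consider $\sL u$. Fix $y$
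with $g(y)>0$. Let $g_0(v):=g(y)+\nabla g(y)\cdot(v-y)$ and
$u_0:=(g_0)_+^{\alpha/2}$. It is classical that the function
$(v_d)_+^{\alpha/2}$ is annihilated by $\sL$ on $\{v_d>0\}$; see
\cite[Section 2.4]{BV}. Hence $\sL u_0(y)=0$. As $u_0(y)=u(y)$, it suffices to
show that
\begin{equation}\label{e:diff}
\int_{\R^d}\frac{|u(v)-u_0(v)|}{|v-y|^{d+\alpha}}\,dv\le c.
\end{equation}
The region $|v-y|\ge1$ contributes at most $c$, because $[u]+[u_0]\le c$. For
the remaining region we use
\[
|a_+^{\alpha/2}-b_+^{\alpha/2}|\le|a-b|\,|b|^{\alpha/2-1},\qquad a\in\R,\ b\ne0,
\]
which reduces by homogeneity to the evident cases $b=\pm1$. We have
$|g(v)-g_0(v)|\le\Lambda|v-y|^{1+\eta}$, and $g_0(v)$ equals $v_d$ minus a
function of $\wt v$. Integrating first in $v_d$, we get
\[
\int_{B(y,\varrho)}|u-u_0|\,dv\le\Lambda\varrho^{1+\eta}
\int_{B(y,\varrho)}|g_0|^{\alpha/2-1}dv\le c\varrho^{d+\eta+\alpha/2}.
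\]
So the shell $\varrho/2\le|v-y|<\varrho$ contributes at most
$c\varrho^{\eta-\alpha/2}$ to \eqref{e:diff}. These bounds are summable over
$\varrho=1,\frac12,\frac14,\dots$, since $\eta>\alpha/2$.
\end{proof}

\begin{remark}
The test function in \cite[Lemma 2.4]{KK} is built from $\delta_D$ rather than
from $g$. For $\eta<1$, $\delta_D$ may have corners arbitrarily close to the
boundary, as it does on the axis of $\{y_2>|y_1|^{1+\eta}\}$. When $\alpha\ge1$,
the principal value $\sL\delta_D^{\alpha/2}$ diverges at these points. Working
with $g$ avoids this difficulty.
\end{remark}

\begin{lemma}\label{l:w}
Let $x\in D$ and $\delta_D(x)<r\le R/2$. The function $w_r:=u\chi_{x,r}$
vanishes outside $D\cap B(x,r)$ and satisfies $0\le w_r\le cr^{\alpha/2}$ and
$w_r(x)\asymp\delta_D(x)^{\alpha/2}$. Furthermore,
\[
|\sA w_r|\le cr^{-\alpha/2}\ \text{ on }D\cap B(x,r),\qquad
\sA w_r\le c_1-c_2r^{-\alpha/2}\ \text{ on }D\cap B(x,r/2).
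\]
\end{lemma}

\begin{proof}
By \eqref{e:g}, $u(x)\asymp\delta_D(x)^{\alpha/2}$ and $u\le cr^{\alpha/2}$ on
$B(x,r)$. This gives the first assertions. Write $\zeta:=\chi_{x,r}$. For
$y\in D\cap B(x,r)$,
\[
\sA w_r(y)=\zeta(y)\sA u(y)+u(y)\sA\zeta(y)
+\int(u(v)-u(y))(\zeta(v)-\zeta(y))J(y,v)\,dv.
\]
The first two terms are bounded by $cr^{-\alpha/2}$, by Lemma~\ref{l:u} and
\eqref{e:chi}. The third is at most
$c\int(1\wedge|\xi|/r)|\xi|^{-d-\alpha/2}d\xi=c'r^{-\alpha/2}$ in absolute
value.

If $y\in D\cap B(x,r/2)$, then $\zeta(y)=1$, and so
\[
\sA w_r(y)=\sA u(y)-\int u(v)(1-\zeta(v))J(y,v)\,dv.
\]
On the ball in \eqref{e:cone} with $\varrho=4r$ we have $u\ge r^{\alpha/2}$,
$\zeta=0$ and $|v-y|\le5r\le1$. Hence the last integral is at least
$c_2r^{-\alpha/2}$.
\end{proof}

The next theorem is all that we need to know about the behavior of $Y$ near
$\partial D$.

\begin{thm}\label{t:exit}
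There is a constant $r_0\in(0,R/4]$ such that, for $x\in D$, $0<r\le r_0$ and
$\sigma:=\tau_{D\cap B(x,r)}\wedge r^\alpha$,
\[
\E_x\sigma\asymp r^\alpha\Psi(r^\alpha,x)\qquad\text{and}\qquad
\P_x(Y_\sigma\in D)\le c\,\Psi(r^\alpha,x).
\]
\end{thm}

\begin{proof}
Put $U:=D\cap B(x,r)$ and $m:=r^{-\alpha}\E_x\sigma\le1$. If $Y_\sigma\in U$,
then $\sigma=r^\alpha$. Combining this observation with \eqref{e:chi} and
\eqref{e:dynkin}, we obtain
\begin{equation}\label{e:twobounds}
\P_x(Y_\sigma\in U)\le m,\qquad
\P_x(Y_\sigma\notin B(x,r))\le\E_x[1-\chi_{x,r}(Y_\sigma)]\le cm.
\end{equation}
Thus $\P_x(Y_\sigma\in D)\le cm$, and it remains to prove that
$m\asymp1\wedge(\delta_D(x)/r)^{\alpha/2}$.

If $\delta_D(x)\ge r$, then $U=B(x,r)$, and adding the two bounds in
\eqref{e:twobounds} gives $1\le cm$.

Let $\delta_D(x)<r$. By Lemma~\ref{l:w}, we may apply \eqref{e:dynkin} to $w_r$
and to $w_{2r}$. The first choice gives
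\[
c'\delta_D(x)^{\alpha/2}\le w_r(x)\le cr^{\alpha/2}\P_x(Y_\sigma\in U)
+cr^{-\alpha/2}\E_x\sigma\le cr^{\alpha/2}m.
\]
If $r_0$ is small enough, then $\sA w_{2r}\le-c'r^{-\alpha/2}$ on $U$. Since
$w_{2r}\ge0$, the second choice gives
$c'r^{\alpha/2}m\le w_{2r}(x)\le c\,\delta_D(x)^{\alpha/2}$.
\end{proof}

We now tie the radius to the time. Fix a constant $\eps_0>0$ such that
$\eps_0^\alpha\le1/3$ and $\eps_0T^{1/\alpha}\le r_0\wedge(\theta R/14)$. Given
$t\in(0,T]$, we write for the rest of the paper
\[
r:=\eps_0t^{1/\alpha},\qquad\sigma_x:=\tau_{D\cap B(x,r)}\wedge r^\alpha\le t/3.
\]
Since $\Psi(r^\alpha,x)\asymp\Psi(t,x)$, Theorem~\ref{t:exit} gives
\begin{equation}\label{e:key}
\E_x\sigma_x\asymp t\Psi(t,x),\qquad
\P_x(\tau_D>t/2)\le\P_x(Y_{\sigma_x}\in D)\le c\Psi(t,x).
\end{equation}

\begin{lemma}\label{l:dec}
Let $x,y\in D$ and $t'>r^\alpha$. If $B\subset D$ is a Borel set disjoint from
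$\overline{B(x,r)}$, then
\begin{align}
p_D(t',x,y)={}&\E_x[p_D(t'-\sigma_x,Y_{\sigma_x},y);\,Y_{\sigma_x}\in D\setminus B]\notag\\
&+\E_x\int_0^{\sigma_x}\!\!\int_BJ(Y_s,v)\,p_D(t'-s,v,y)\,dv\,ds.\label{e:dec}
\end{align}
\end{lemma}

\begin{proof}
For $0<b<t'-r^\alpha$ we have
$p_D(t',x,y)=\E_x[p_D(b,Y_{t'-b},y);t'-b<\tau_D]$. Also
$\{\sigma_x<\tau_D\}=\{Y_{\sigma_x}\in D\}$. So the strong Markov property at
$\sigma_x$ gives
\[
p_D(t',x,y)=\E_x[p_D(t'-\sigma_x,Y_{\sigma_x},y);\,Y_{\sigma_x}\in D].
\]
The event $\{Y_{\sigma_x}\in B\}$ occurs exactly when $Y$ jumps from
$\overline{B(x,r)}$ into $B$ at some time $s\le\sigma_x$, and this time can only
be $\sigma_x$. By \eqref{e:levy}, the contribution of this event is the second
term in \eqref{e:dec}.
\end{proof}

\section{Preliminary lower bound estimates}\label{s:pre}

We begin with a lower bound on an average of $p_D$.

\begin{lemma}\label{l:jensen}
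If $B=B(a,r)\subset D$ and $0<s\le t$, then
$\iint_{B\times B}p_D(s,v,v')\,dv\,dv'\ge cr^d$.
\end{lemma}

\begin{proof}
Let $f:=\chi_{a,r}\in C_c^\infty(D)$. Then $\|f\|_2^2\asymp r^d$, and
$\ce(f,f)\le cr^{d-\alpha}$ by \eqref{e:chi} and \eqref{e:parts}. The Dirichlet
form of $Y^D$ is the part of $\ce$ on $D$ \cite[Theorem 4.4.2]{FOT}. Let $\mu$
be the spectral measure of the unit vector $f/\|f\|_2$ for the associated
nonnegative operator. It is a probability measure with mean
$\ce(f,f)/\|f\|_2^2\le cr^{-\alpha}$. Let $P^D_s$ be the semigroup of $Y^D$.
Since $0\le f\le{\bf1}_B$, Jensen's inequality gives
\[
\iint_{B\times B}p_D(s,v,v')\,dv\,dv'\ge\langle P_s^Df,f\rangle
=\|f\|_2^2\int e^{-s\lambda}\mu(d\lambda)\ge\|f\|_2^2\,e^{-ctr^{-\alpha}}.
\]
Finally, $tr^{-\alpha}=\eps_0^{-\alpha}$ is a constant.
\end{proof}

\begin{prop}\label{p:two}
For all $t\in(0,T]$ and $x,y\in D$,
\[
p_D(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)\;t\,j\big(|x-y|+\tfrac15(t/T)^{1/\alpha}\big).
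\]
\end{prop}

\begin{proof}
Let $\varrho:=7r/\theta$. By the choice of $\eps_0$,
$2\varrho\le R(t/T)^{1/\alpha}\le\frac15(t/T)^{1/\alpha}$. By \eqref{e:fat},
there is a ball $B(A,7r)\subset D\cap B(x,\varrho)$. Let $e$ be a unit vector.
An open ball of radius $3r$ contains at most one of the three points $A$ and
$A\pm6re$. So one of them, say $a$, lies outside $B(x,3r)\cup B(y,3r)$. The ball
$B:=B(a,r)$ lies in $D\cap B(x,\varrho)$ and is disjoint from
$\overline{B(x,r)}\cup\overline{B(y,r)}$. As $j$ is nonincreasing,
\[
J\ge cr^{-d-\alpha}\ \text{ on }B(x,r)\times B,\qquad
J\ge c\,j(|x-y|+2\varrho)\ \text{ on }B(y,r)\times B.
\]

Drop the first term in \eqref{e:dec} and use the symmetry of $p_D$. Then
\[
p_D(t,x,y)\ge cr^{-d-\alpha}\,\E_x\sigma_x\inf_{2t/3\le t'\le t}\int_Bp_D(t',y,v)\,dv.
\]
Apply \eqref{e:dec} in the same way to $p_D(t',y,v)$, starting now from $y$, and
integrate over $v\in B$. By Lemma~\ref{l:jensen},
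\begin{align*}
\int_Bp_D(t',y,v)\,dv
&\ge c\,j(|x-y|+2\varrho)\,\E_y\int_0^{\sigma_y}\!\!\iint_{B\times B}p_D(t'-s,v',v)\,dv'\,dv\,ds\\
&\ge c\,j(|x-y|+2\varrho)\,r^d\,\E_y\sigma_y.
\end{align*}
Hence $p_D(t,x,y)\ge cr^{-\alpha}\,\E_x\sigma_x\,\E_y\sigma_y\,j(|x-y|+2\varrho)$,
and \eqref{e:key} completes the proof.
\end{proof}

The points of the chain in the next proposition may be arbitrarily close to
$\partial D$.

\begin{prop}\label{p:chain}
Let $k\ge1$ and $L>0$. If $x=x_0,x_1,\dots,x_k=y$ are points of $D$ with
$|x_i-x_{i-1}|\le L$ for all $i$, then for $t\in(0,T]$,
\[
p_D(t,x,y)\ge\Psi(t,x)\Psi(t,y)\Big(c\,\frac tk\,j\big(L+\tfrac12\big)\Big)^k,
\]
where $c$ does not depend on $k$ or $L$.
\end{prop}

\begin{proof}
For $0<i<k$, \eqref{e:fat} provides a ball $B_i\subset B(x_i,R/2)$ of radius
$\theta R/4$ on which $\delta_D\ge\theta R/4$. In particular
$\Psi(t/k,\cdot)\ge c$ on $B_i$. Let $y_0=x$, $y_k=y$ and $y_i\in B_i$. Then
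$|y_i-y_{i-1}|\le L+1/5$, so Proposition~\ref{p:two} gives
\[
p_D(t/k,y_{i-1},y_i)\ge c\,\Psi(t/k,y_{i-1})\Psi(t/k,y_i)\,\frac tk\,j\big(L+\tfrac12\big).
\]
Multiply these inequalities and integrate over $B_1\times\dots\times B_{k-1}$.
The Chapman--Kolmogorov equation and the inequality
$\Psi(t/k,\cdot)\ge\Psi(t,\cdot)$ give the claim.
\end{proof}

\section{Upper bound estimates}\label{s:up}

Let $a_*$ be as in Theorem~\ref{t:main}(1), and put
\[
H(t,\ell):=h_{a_*,\gamma_1,T}(t,\ell)\wedge t\ell^{-d-\alpha}.
\]
Since $a_*\le C_1$, Theorem~\ref{t:free} gives
$p_D(t,x,y)\le p(t,x,y)\le cH(t,|x-y|)$.

\begin{lemma}\label{l:H}
For $0<t\le T$ and $\ell\ge0$,
\begin{align}
H(t',\ell')&\le cH(t,\ell)&&\text{if }t/2\le t'\le t\text{ and }\ell'\ge\ell,\label{e:H1}\\
t^{-d/\alpha}\wedge tj(\ell')&\le cH(t,\ell)&&\text{if }\ell'>\ell.\label{e:H2}
\end{align}
\end{lemma}

\begin{proof}
On each range in \eqref{e:h}, $H$ is nonincreasing in $\ell$, and replacing $t$
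by $t'$ multiplies it by at most $2^{d/\alpha}$. If $\beta>1$ and
$\ell<1\le\ell'$, then $H(t',\ell')\le t\le cH(t,\ell)$. This proves
\eqref{e:H1}.

We always have $j(\ell')\le\ell^{-d-\alpha}$, and for $\beta<\infty$ also
$j(\ell')\le c\ell^{-d-\alpha}e^{-\gamma_1\ell^\beta}$. This proves \eqref{e:H2}
when $\beta\le1$ or $\ell<1$. It also does so when $1<\beta<\infty$ and
$\ell\ge1$, since then
$h_{a_*,\gamma_1,T}(t,\ell)\ge te^{-\gamma_1\ell^\beta}$. If $\beta=\infty$ and
$\ell\ge1$, then $j(\ell')=0$.
\end{proof}

\begin{prop}\label{p:one}
For all $t\in(0,T]$ and $x,y\in D$, we have
$p_D(t,x,y)\le c\,\Psi(t,x)H(t,|x-y|/3)$.
\end{prop}

\begin{proof}
Let $\ell:=|x-y|$, and suppose first that $\ell\le6r$. By \eqref{e:H1},
$p_D(s,\cdot,\cdot)\le cH(t,0)=ct^{-d/\alpha}$ for $t/2\le s\le t$. So
\eqref{e:dec} with $B=\emptyset$ and \eqref{e:key} give
$p_D(t,x,y)\le c\Psi(t,x)t^{-d/\alpha}$. Since
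$tj(3r)\asymp t^{-d/\alpha}$, \eqref{e:H2} with $\ell'=3r$ shows that
$t^{-d/\alpha}\le cH(t,\ell/3)$.

If $\ell>6r$, use \eqref{e:dec} with $B:=D\cap B(y,\ell/2)$. By \eqref{e:H1},
the first term is at most $cH(t,\ell/3)\P_x(Y_{\sigma_x}\in D)$. For
$z\in B(x,r)$ and $v\in B$ we have $|z-v|>\ell/3>2r$. Hence
$tj(|z-v|)\le ct^{-d/\alpha}$, and \eqref{e:H2} gives
$J(z,v)\le ct^{-1}H(t,\ell/3)$. As $\int_Bp_D(t-s,v,y)\,dv\le1$, the second term
is at most $ct^{-1}H(t,\ell/3)\E_x\sigma_x$. Now apply \eqref{e:key} to both
terms.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}(1)]
We have $p_D(t,x,y)=\int_Dp_D(t/2,x,z)p_D(t/2,z,y)\,dz$, and every $z$ satisfies
$|z-x|\ge\ell/2$ or $|z-y|\ge\ell/2$. In the first region,
Proposition~\ref{p:one} and \eqref{e:H1} give
$p_D(t/2,x,z)\le c\Psi(t,x)H(t,\ell/6)$. By \eqref{e:key}, this region
contributes at most
\[
c\,\Psi(t,x)H(t,\ell/6)\,\P_y(\tau_D>t/2)\le c\,\Psi(t,x)\Psi(t,y)H(t,\ell/6).
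\]
The second region is handled by exchanging $x$ and $y$. Finally,
$H\le h_{a_*,\gamma_1,T}$.
\end{proof}

\section{Lower bound estimates}\label{s:low}

It remains to read off parts (2)--(5) from Section~\ref{s:pre}. Recall that
$\ell=|x-y|$.

\begin{proof}[\bf Proof of Theorem~\ref{t:main}(2) and (4)]
By Proposition~\ref{p:two} and the definition of $j$,
\begin{equation}\label{e:low}
p_D(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)\,
\frac{t^{-d/\alpha}\wedge t\ell^{-d-\alpha}}{\psi_1(\ell+1/5)}.
\end{equation}
The denominator is bounded if $\beta<\infty$ and $\ell<1$, and it equals $1$ if
$\ell\le4/5$. This proves (2) for $\beta>1$.

Let $\beta\le1$. Then $(\ell+1/5)^\beta\le\ell^\beta+1$, so the denominator is
at most $ce^{\gamma_2\ell^\beta}$. It is therefore bounded for
$\ell\le T^{1/\alpha}$, while for $\ell>T^{1/\alpha}$ the numerator equals
$t\ell^{-d-\alpha}$. In both cases (2) follows.

For (4), Proposition~\ref{p:two} applies with
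$j(\ell+\frac15(t/T)^{1/\alpha})\ge j(5\ell/4)\ge
c\ell^{-d-\alpha}e^{-\gamma_2(5\ell/4)^\beta}$, since $\ell\ge1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}(3)]
Note that $\lambda_1\ge1$. Cutting a curve from $x$ to $y$ into $k$ arcs of
equal length, we obtain from Proposition~\ref{p:chain} that
\begin{equation}\label{e:Q}
Q:=\frac{p_D(t,x,y)}{\Psi(t,x)\Psi(t,y)}\ge
\Big(c\,\frac tk\,j\Big(\frac{\lambda_1\ell}k+\frac12\Big)\Big)^k
\qquad\text{for every }k\ge1.
\end{equation}

Let $\beta=\infty$, and put $m:=5\ell/4\ge1$ and $q:=t/(Tm)\le1/m$. Choose
$k:=\lceil2\lambda_1\ell\rceil\le3\lambda_1m$. The factor $j$ in \eqref{e:Q} is
then at least $1$, so $Q\ge(c_1q)^{3\lambda_1m}$ for some $c_1\in(0,1]$. Since
$\inf_{m\ge1}(c_1m)^m>0$, we have $c_1^m\ge cm^{-m}\ge cq^m$. Therefore
$Q\ge cq^{6\lambda_1m}=c\,h_{6\lambda_1,\gamma_2,T}(t,5\ell/4)$.

Let $1<\beta<\infty$ and $\ell\ge1$, and put $N:=\log(T\ell/t)\ge0$. By
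\eqref{e:psi}, $j(L+\frac12)\ge e^{-c(1+L^\beta)}$ for all $L>0$. The choice
$k=1$ gives $Q\ge c\,te^{-c'\ell^\beta}$. This is the required bound if
$\ell\le e$. It is also the required bound if $N\ge\ell^\beta$, because the
minimum in \eqref{e:h} is then $\ell^\beta$.

In the remaining case $1<N<\ell^\beta$, and the minimum in \eqref{e:h} is
$\ell N^{(\beta-1)/\beta}$. Choose
$k:=\lceil\ell N^{-1/\beta}\rceil\le2\ell N^{-1/\beta}\le2\ell$. Then
$(\ell/k)^\beta\le N$ and $t/k\ge Te^{-N}/2$. So \eqref{e:Q} gives
\[
Q\ge e^{-cNk}\ge\exp\{-2c\,\ell N^{(\beta-1)/\beta}\}
\ge T^{-1}h_{2c,\gamma_2,T}(t,\ell).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}(5)]
In this proof constants may depend on ${\rm diam}(D)$. Since $D$ is connected,
$x$ and $y$ are joined by a finite chain in $D$ with steps at most $1/2$. In a
chain with the fewest steps, the points $x_0,x_2,x_4,\dots$ are more than $1/2$
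apart. The number of steps is thus bounded in terms of $d$ and ${\rm diam}(D)$.
Put $\omega:=\delta_D^{\alpha/2}\asymp\Psi(T,\cdot)$. Proposition~\ref{p:chain}
with $L=1/2$ and part (1) give
\begin{equation}\label{e:IU}
p_D(T,x,y)\asymp\omega(x)\omega(y),\qquad x,y\in D.
\end{equation}

In particular $P_T^D$ is a Hilbert--Schmidt operator with a positive kernel. So
there is $\varphi\ge0$ with $\|\varphi\|_2=1$ and
$P_t^D\varphi=e^{-t\lambda^D}\varphi$ on $D$ for all $t>0$. Here
$\lambda^D=\ce(\varphi,\varphi)>0$, since otherwise $\varphi$, extended by zero,
would be almost everywhere constant on $\R^d$. By \eqref{e:IU},
\[
e^{-T\lambda^D}\varphi\asymp\langle\omega,\varphi\rangle\,\omega.
\]
We have $\|\omega\|_2\asymp1$ by \eqref{e:fat} and the boundedness of $D$. The
normalization of $\varphi$ therefore forces $\varphi\asymp\omega$, and then
$e^{-T\lambda^D}\asymp1$. Thus $p_D(T,x,\cdot)\asymp\omega(x)\varphi$. Applying
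$P^D_{t-T}$, we conclude that for $t\ge T$,
\[
p_D(t,x,y)\asymp\omega(x)\,e^{-(t-T)\lambda^D}\varphi(y)
\asymp e^{-t\lambda^D}\omega(x)\omega(y).\qedhere
\]
\end{proof}

\end{document}
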